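# Hilbert space delocalization and loss of local integrals of motion for 2D Coulomb fermions at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless fermions with Coulomb repulsion on a square lattice at fixed filling, and prove two results valid at any disorder strength and any nonzero repulsion. All eigenstates up to a finite energy density, including the ground state, have an exponentially small overlap with every Slater determinant. The participation ratio is thus exponential in the particle number for any choice of orbitals, and the critical energy for delocalization in the Hilbert space is zero. Moreover, there is no complete set of integrals of motion that are local in operator norm, however slowly their tails decay. Their conservation fails already at a total energy independent of the particle number. The level spacing distribution is not determined here.

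---

Transport measurements on dilute two-dimensional (2D) electron layers [1] raised the question of whether Coulomb repulsion can undo the localization of independent particles [2]. Song and Shepelyansky [3] studied it by diagonalizing systems of up to 20, and later 30, fermions at constant filling (see also [4]). They found that the level statistics changes from Poisson to Wigner-Dyson at a total excitation energy $E_c$ independent of the particle number $N$. The number $\xi_S$ of noninteracting determinants in an eigenstate was proportional to $N$ below $E_c$ and grew much faster above it. They interpreted $E_c$ as a zero temperature threshold of ergodicity, both on the lattice and in the Hilbert space. At their strongest disorder no threshold was resolved.

The picture of localization in the space of determinants [5] was later extended to bulk systems [6], and a localized phase is now usually defined by local integrals of motion, or l-bits [7]. For short range spin chains these have been constructed under an assumption on level spacings, and without it for special disorder laws [8]. For the 2D Coulomb problem, the counting of resonant dipole pairs predicts delocalization at positive temperature [9], but this is a scaling argument. Existing proofs that conserved quantities are absent, such as [10], treat strictly local charges in translation invariant models. As for $\xi_S$, numerical work on chains indicates exponential growth even in the localized phase [11]. Exponentially small ground state overlaps have also long been expected, under the name of the Van Vleck catastrophe [12]. The closest rigorous results we know concern tensor powers of a fixed state [13] and the correlation energy in the mean-field limit [14].

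Here we treat both aspects of the problem in the limit of large size, with no small parameter. For the Hilbert space we show that the delocalization reported in [3] above $E_c$ is exponential, occurs in every orbital basis, and extends down to the ground state. For the lattice we show that the interaction destroys the local integrals of motion at a finite total energy, at any disorder.

We place $N$ fermions on a square $\Lambda$ of $\Omega=L^2$ sites, with
$$
H=T+H_d,\qquad T=V\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x),
$$
$$
H_d=\sum_xw_xn_x+\tfrac12\mathcal E,\qquad \mathcal E=\sum_{x,y}v(x-y)q_xq_y. \tag{1}
$$
Here $\nu=N/\Omega$, $q_x=n_x-\nu$, and $v(x)=U/|x|$ for $x\ne0$. The terms with $x=y$ only add a constant, and we set $v(0)=2U$. This is the model of [3], except that open boundaries and a neutralizing background replace the periodic cell with image charges.

We fix $V\ne0$, $U>0$, $W\ge0$ and $\nu_0>0$. Any filling $\nu_0\le\nu\le1-\nu_0$ and any potential $|w_x|\le W/2$ are allowed, so the parameters of [3] are covered and no disorder average is needed. Positive constants $c,C$ may depend on the fixed parameters, but never on $L$ or $w$. The ground state energy is $E_0$, and $B_R(x)$ is the square of side $2R+1$ centered at $x$.

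Our method needs some control of the long range part of the interaction. Put $q=0$ outside $\Lambda$. Following Onsager [15], spread each charge over a sphere of radius $1/2$ in three dimensions. By Newton's theorem,
$$
\mathcal E=U\int\frac{d^3p}{(2\pi)^3}\frac{4\pi}{p^2}\Big(\frac{\sin(p/2)}{p/2}\Big)^2|\hat q(k)|^2\ \ge\ c\int_{\rm BZ}\frac{|\hat q(k)|^2}{|k|}\,d^2k, \tag{2}
$$
where the wave vector is $(k,k_z)$ and $p$ is its length. The inequality keeps only $k$ in the Brillouin zone and $|k_z|\le|k|/2$.

Let $\bar q_R(x)$ be the mean of $q$ over $B_R(x)$, and define the field of the distant charges by
$$
F_R(x)=\sum_{y\notin B_R(x)}\nabla v(x-y)\,q_y .
$$
Second derivatives of $v$ decay as $|y|^{-3}$, so for $z\in B_R(x)$
$$
\sum_{y\notin B_R(x)}[v(z-y)-v(x-y)]q_y=(z-x)\cdot F_R(x)+O(|z-x|^2/R). \tag{3}
$$

The kernels of $F_R$ and $\bar q_R$ have Fourier transforms bounded by $C\min(1,1/(R|k|))$. For $\bar q_R$ this is explicit. For $F_R$ it is the usual Calderón-Zygmund estimate. One summation by parts bounds the contribution from outside $B_\rho$ by $C/(\rho|k|)$. Since $\nabla v$ is odd, the contribution of $|y|\le1/|k|$ is at most $C\sum|k|/|y|\le C$. The same argument shows that the lattice gradient of $v$, which differs from $\nabla v$ by a summable kernel, is a bounded operator on $\ell^2$.

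The average of $\mathcal E$ over all $N$-particle configurations is at most $C\Omega$. Hence $E_0\le\min H_d\le C\Omega$, and any state with energy $O(\Omega)$ has $\langle\mathcal E\rangle\le C\Omega$. By (2) and the kernel bounds, such a state obeys
$$
\sum_x\big\langle|F_R(x)|^2+\bar q_R(x)^2\big\rangle\le C\Omega/R. \tag{4}
$$

We can now state the result on the Hilbert space.

**Theorem 1.** *There are $\varepsilon>0$ and $L_0$ such that, for $L\ge L_0$, every normalized eigenstate $\Psi$ with energy at most $E_0+\varepsilon\Omega$ and every normalized Slater determinant $\Phi$ satisfy*
$$
|\langle\Phi|\Psi\rangle|\le e^{-\varepsilon\Omega}. \tag{5}
$$
*In particular, $\xi_S=\big(\sum_\Phi|\langle\Phi|\Psi\rangle|^4\big)^{-1}\ge e^{2\varepsilon N}$ in every basis of determinants.*

The orbitals may depend on $\Psi$. Thus neither Hartree-Fock nor natural orbitals restore localization. To prove the theorem, we show that a larger overlap would produce an almost stationary state which locally looks like $\Phi$. We then show that the dipole-dipole interaction forbids such a state.

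The first step uses exponential weights in the manner of Agmon and Herbst [16]. Call $G=\sum_jG_j$ a *block observable* of size $\ell$ if the $G_j$ are Hermitian, conserve the particle number, have norm at most one, and act in disjoint rectangles with sides at most $\ell$. Let $P$ project on the occupied orbitals of $\Phi$. The operator
$$
K=N+\sum_{x,y}(1-2P)_{xy}a_x^\dagger a_y
$$
counts the particles and holes created on $\Phi$. For $X=H$ or $X=K$ and complex $|z|\le1/2$, we claim that
$$
\big\|e^{zG}Xe^{-zG}-X-z[G,X]\big\|\le C_\ell|z|^2\Omega. \tag{6}
$$

By Cauchy's formula it suffices to bound $e^{zG}Xe^{-zG}-X$ by $C_\ell\Omega$ for $|z|\le1$. Conjugation maps $a_x$ to an operator of norm at most $e^2$ in the same block, which settles the hopping and potential terms. For the other terms we use the Cauchy-Schwarz inequality
$$
\Big\|\sum_{x,y}\Gamma_{xy}A_xA'_y\Big\|^2\le\|\Gamma\|^2\sum_x\|A_x\|^2\sum_y\|A'_y\|^2. \tag{7}
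$$
For $K$ we take $\Gamma=1-2P$. The change of $\mathcal E$ is
$$
\sum_{x,y} v(x-y)\,[\delta q_x\,q_y+(q_x+\delta q_x)\,\delta q_y].
$$
The changes $\delta q_x$ sum to zero in each block, so $\delta q$ is the lattice divergence of bond operators of norm at most $C_\ell$. After summation by parts, (7) applies with $\Gamma$ the lattice gradient of $v$. This proves (6), which has three consequences.

First, low energy states are almost stationary. Suppose $\langle H\rangle\le E_0+\epsilon\Omega$ with $\epsilon\le1/4$. A unitary $e^{isG}$ cannot lower the energy below $E_0$, so (6) with $z=\pm i\sqrt\epsilon$ gives
$$
|\langle[H,G]\rangle|\le C_\ell\sqrt\epsilon\,\Omega. \tag{8}
$$

Second, such states have an extensive kinetic energy. A configuration minimizing $H_d$ has $\mathcal E\le C\Omega$ and $\sum q_x^2=\nu(1-\nu)\Omega$. By (2), half of the weight of $|\hat q|^2$ lies at $|k|\ge c$. For large $L$ there are therefore $c\Omega$ disjoint bonds with $n_x\ne n_y$. Let $G$ be the sum of $\pm i(a_x^\dagger a_y-a_y^\dagger a_x)$ over these bonds. With suitable signs, each bond contributes $2|V|$ to $\langle i[H,G]\rangle$. Comparison with (8) gives $\min H_d\ge E_0+2\kappa\Omega$ for some $\kappa>0$. Hence
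$$
\langle H\rangle\le E_0+\kappa\Omega\quad\Longrightarrow\quad\langle T\rangle\le-\kappa\Omega. \tag{9}
$$

Third, let $X\chi=E\chi$, and let $\chi_\lambda$ be the normalized vector $e^{\lambda G}\chi$ for real $|\lambda|\le1/2$. It is an eigenvector of $e^{\lambda G}Xe^{-\lambda G}$. Since $[G,X]$ is anti-Hermitian, the real part of the expectation of (6) gives
$$
\langle X\rangle_{\chi_\lambda}\le E+C_\ell\lambda^2\Omega. \tag{10}
$$

We apply (10) to $K\Phi=0$. Split $a_x=b_x+d_x^\dagger$ into its empty and occupied parts, so that $b_x\Phi=d_x\Phi=0$ and $K=\sum_x(b_x^\dagger b_x+d_x^\dagger d_x)$. After normal ordering, every term of $G_j-\langle G_j\rangle_\Phi$ ends with some $b_x$ or $d_x$, or begins with an adjoint of one of them. Any state $\chi$ thus obeys
$$
|\langle G\rangle_\chi-\langle G\rangle_\Phi|\le C_\ell\big(\Omega\langle K\rangle_\chi\big)^{1/2}.
$$
Now $\partial_\lambda\ln\|e^{\lambda G}\Phi\|=\langle G\rangle_{\Phi_\lambda}$, and integration gives
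$$
\ln\|e^{-\lambda G}\Phi\|\le-\lambda\langle G\rangle_\Phi+C_\ell\lambda^2\Omega. \tag{11}
$$

Suppose that Theorem 1 is false. Then there is a sequence of counterexamples with $L\to\infty$ and $\varepsilon\to0$. We have
$$
e^{-\varepsilon\Omega}\le\|e^{-\lambda G}\Phi\|\,\|e^{\lambda G}\Psi\|,
$$
and convexity gives $\ln\|e^{\lambda G}\Psi\|\le\lambda\langle G\rangle_{\Psi_\lambda}$. Take $\lambda=\sqrt\varepsilon$ and use (10) and (11). For every $G$ we obtain a state $\Psi_\lambda$ of energy at most $E_0+C_\ell\varepsilon\Omega$ with
$$
\langle G\rangle_{\Psi_\lambda}\ge\langle G\rangle_\Phi-C_\ell\sqrt\varepsilon\,\Omega .
$$

Fix a tiling of $\Lambda$ by rectangles with sides between $\ell/2$ and $\ell$. The block observables on this tiling form a compact convex set, and so do the density matrices obeying the energy bound. By the minimax theorem, a single density matrix $\omega$ works for all $G$. Maximizing over $G$ gives the sum over blocks of the trace distances between $\omega$ and $\Phi$.

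We let $\ell\to\infty$ slowly along the sequence. Only a fraction $O(R/\ell)$ of the squares $B_R(x)$ cross a block boundary. Hence, for every fixed $R$,
$$
\langle H\rangle_\omega=E_0+o(\Omega),\qquad\sum_x\big\|\omega_{B_R(x)}-\Phi_{B_R(x)}\big\|_1=o(\Omega), \tag{12}
$$
where the subscripts denote reduced density matrices. It remains to show that (12) is impossible.

We begin by finding three bonds on which $\Phi$ is simultaneously coherent. By (9) and (12), $\langle T\rangle_\Phi\le-\kappa\Omega/2$. So for some $\theta>0$, at least $\theta\Omega$ bonds of one direction, say horizontal, have $|P_{xy}|\ge\theta$. Call these bonds strong. Fix a length $d$, large in terms of $\theta$. For large $L$, at least $\theta\Omega/4$ of the horizontal segments of $d$ bonds contain $\theta d/2$ or more strong bonds.

Since $\sum_y|P_{xy}|^2\le1$, each site has $|P_{xy}|>\theta^3/10$ for only a bounded number of $y$. In such a segment we can therefore choose, one after another, three strong bonds $(1,1'),(2,2'),(3,3')$ with the following properties. Their mutual distances are at least $\theta d/20$, and $|P_{xy}|\le\theta^3/10$ between different bonds. The site $i'$ is always the right neighbor of $i$. Wick's theorem gives
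$$
\big|\langle a_1^\dagger a_{1'}a_2^\dagger a_{2'}a_3^\dagger a_{3'}\rangle_\Phi\big|=\big|\det\langle a_i^\dagger a_{j'}\rangle_\Phi\big|\ge\mu\equiv\theta^3/2. \tag{13}
$$

Next fix $R\gg d$. Below, $o(1)$ refers to $L\to\infty$ at fixed $R$, and constants may depend on $\theta$ and $d$ but not on $R$ unless stated. We apply Markov's inequality to (4), (12) and (8), in the last case to each family of disjoint translates of $B_R$. This selects one of our segments, starting at a site $x$ away from the boundary, for which $B=B_R(x)$ satisfies:

- $\langle|F_R(x)|^2\rangle_\omega\le C/R$;
- $\omega$ and $\Phi$ agree on $B_{R+1}(x)$ up to $o(1)$;
- $\langle[H,A]\rangle_\omega=o(1)$ for all number conserving $A$ in $B$ with $\|A\|\le1$.

We now condition on the occupations around the six chosen sites. A related reduction to a few modes by postselection is used in [13]. Let $\sigma$ be a configuration on the rest of $B$, with projector $\Pi_\sigma$ and probability $p=\langle\Pi_\sigma\rangle$. Let $\Pi$ project on $\sigma$ with the sites $1,2,3$ occupied and $1',2',3'$ empty. For unprimed $i\neq j$ and primed $\alpha\neq\beta$, define
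$$
g=\langle\Pi\rangle,\qquad g_{i\alpha}=\langle\Pi a_i^\dagger a_\alpha\rangle,\qquad g_{i\alpha,j\beta}=\langle\Pi a_i^\dagger a_\alpha a_j^\dagger a_\beta\rangle,
$$
$$
g_*=\langle\Pi a_1^\dagger a_{1'}a_2^\dagger a_{2'}a_3^\dagger a_{3'}\rangle .
$$
All these amplitudes are at most $p$ in modulus, and $|g_*|^2\le gp$.

For a determinant $\Phi$, the vector $\Pi\Phi$ is a multiple of a determinant. Wick's theorem for matrix elements between two determinants [17] then gives the Plücker relations
$$
\mathcal P\equiv g\,g_{i\alpha,j\beta}-g_{i\alpha}g_{j\beta}+g_{i\beta}g_{j\alpha}=0,\qquad g^2g_*=\det(g_{i\alpha}). \tag{14}
$$
From now on the amplitudes are evaluated in $\omega$, where (14) holds up to $o(1)$.

By (13), $\sum_\sigma|g_*|\ge\mu-o(1)$. The configurations with $|g_*|<\mu p/4$ contribute at most $\mu/4$ to this sum. Those with $p<2^{-|B|}\mu/8$ contribute at most $\mu/8$. So do those with $\langle|F_R|^2\Pi_\sigma\rangle>C'p/R$, if $C'$ is large enough. We fix a $\sigma$ in none of these three classes. Then $g\ge\mu^2p/16$, and the $3\times3$ matrix $M_{i\alpha}=g_{i\alpha}/g$ obeys
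$$
|M_{i\alpha}|\le16/\mu^2,\qquad|\det M|\ge\mu/5. \tag{15}
$$

Stationarity puts a further constraint on $M$. Define $\delta_X\mathcal P$ by the Leibniz rule, replacing one factor $\langle A\rangle$ at a time by $\langle[X,A]\rangle$. The choice of $B$ gives $\delta_H\mathcal P=o(1)$. Evolution under $T$ maps determinants to determinants, so $\delta_T\mathcal P=0$ in $\Phi$. This expression involves only $B_{R+1}(x)$, so it is $o(1)$ in $\omega$. Consequently $\delta_{H_d}\mathcal P=o(1)$.

The commutator with $H_d$ multiplies each operator in $\mathcal P$ by minus the energy cost of the corresponding move. Let $\Delta_{i\alpha}$ be the cost of the move $i\to\alpha$ from the configuration $\Pi$, counting only the charges in $B$. With $v_{xy}=v(x-y)$, the double move costs
$$
\Delta=\Delta_{i\alpha}+\Delta_{j\beta}+J_{ij;\alpha\beta}=\Delta_{i\beta}+\Delta_{j\alpha}+J_{ij;\beta\alpha},
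$$
$$
J_{ij;\alpha\beta}=v_{ij}+v_{\alpha\beta}-v_{i\beta}-v_{j\alpha}.
$$
By (3), the Cauchy-Schwarz inequality and the choice of $\sigma$, the charges outside $B$ add at most $CpR^{-1/2}$ to each $\langle[H_d,A]\rangle$. Therefore
$$
\delta_{H_d}\mathcal P=-\Delta\,\mathcal P-J_{ij;\alpha\beta}\,g_{i\alpha}g_{j\beta}+J_{ij;\beta\alpha}\,g_{i\beta}g_{j\alpha}+O(p^2R^{-1/2}).
$$
At fixed $R$, the cost $\Delta$ is bounded, $p$ is bounded below, and $\mathcal P=o(1)$. We divide by $g^2$, let $L\to\infty$, and then let $R\to\infty$. The three bonds have only finitely many relative positions, and (15) defines a compact set. Along a subsequence we thus obtain an invertible matrix $M$ with
$$
J_{ij;\alpha\beta}M_{i\alpha}M_{j\beta}=J_{ij;\beta\alpha}M_{i\beta}M_{j\alpha} \tag{16}
$$
for all $i\ne j$ and $\alpha\ne\beta$.

These equations have no invertible solution. Let $r$ be the distance between $i$ and $j$. Then
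$$
J_{ij;i'j'}=-\frac{2U}{r(r^2-1)},\qquad J_{ij;j'i'}=-\frac{2U(r-1)}{r},
$$
the first being the dipole-dipole coupling. Equation (16) gives
$$
M_{ij'}M_{ji'}=t_{ij}M_{ii'}M_{jj'},\qquad t_{ij}=\frac1{(r^2-1)(r-1)}\ge d^{-3}. \tag{17}
$$
Let $h$ be the third index. Then $J_{ij;j'h'}=-U+O(1/(\theta d))$, while
$$
J_{ij;h'j'}=(v_{ij}-v_{ij'})+(v_{j'h'}-v_{jh'})=O((\theta d)^{-2}).
$$
Hence
$$
M_{ij'}M_{jh'}=s_{ijh}M_{ih'}M_{jj'},\qquad|s_{ijh}|\le C_0(\theta d)^{-2}, \tag{18}
$$
with an absolute constant $C_0$.

By (17) and (18), each of the six terms of $\det M$ is a multiple of $M_{11'}M_{22'}M_{33'}$. The diagonal entries are therefore nonzero, and by (17) so are all the others. Multiplying (18) for $(i,j,h)=(1,2,3)$ and $(2,1,3)$, and comparing with (17), we find
$$
t_{12}=s_{123}\,s_{213}.
$$
This requires $d^{-3}\le C_0^2(\theta d)^{-4}$, which is false for large $d$. So (12) is impossible, and Theorem 1 is proved. The case $\omega=\Phi$ shows in addition that the Hartree-Fock energy exceeds $E_0$ by at least $c\Omega$ for large $L$, at every $U>0$.

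We turn to localization on the lattice. Let $f(r)\to0$ as $r\to\infty$, at an arbitrary rate. Consider a number conserving operator $\tau$ on Fock space with $\|\tau\|\le1$. We say that $\tau$ has *profile $f$ at $x$* if, for every $r$, there is a number conserving $\tau_r$ acting in $B_r(x)$ with $\|\tau-\tau_r\|\le f(r)$. This is the usual locality condition for an l-bit [7,8]. At $U=0$, the occupation number of a localized orbital is a conserved operator of this kind, and its distance from the constants is $1/2$. Let $Q_E$ project on the $N$-particle eigenstates with energy at most $E_0+E$.

**Theorem 2.** *For every profile $f$ and every $\delta>0$ there are $E_*$, $\gamma>0$ and $L_*$, independent of $N$ and $w$, with the following property. For $L\ge L_*$ and all but $\delta\Omega$ sites $x$, every operator $\tau$ with profile $f$ at $x$ and*
$$
\|Q_{E_*}[H,\tau]Q_{E_*}\|\le\gamma
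$$
*lies within $\delta$, in norm, of a multiple of the identity.*

The mechanism is the scale invariance of the 2D Coulomb field. At a distance $R$ one can rearrange about $R^2$ charges, each of which gives a field $U/R^2$. The resulting field does not decrease with $R$, although a local $\tau$ cannot detect the rearrangement.

For the proof, suppose that the statement fails along a sequence with $E_*,L\to\infty$ and $\gamma\to0$. Choose $R\to\infty$ so slowly that $R^3/E_*\to0$ and $R/L\to0$. More than $\delta\Omega$ sites carry a counterexample. By (4), one of them lies farther than $R+1$ from the boundary and has $\langle|F_R|^2+\bar q_R^2\rangle\le C/R$ in a ground state. Constants may now depend on $\delta$.

We take this site as the origin. Along a subsequence, $\nu$, each $w_y$ and each $\tau_r$ converge. The limits of the $\tau_r$ converge in norm, as $r\to\infty$, to an operator $\tau_\infty$ on the Fock space over $\mathbb Z^2$. Its distance from the constants is at least $\delta$. We shall show that it is a constant.

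We first prepare test states of finite total energy. Measure all occupations in $B_R$ in the ground state. This affects only the hopping terms touching $B_R$, so it raises the mean energy by at most $CR^2$. Since $H\ge E_0$, Markov's inequality provides an outcome with three properties:

- the excitation energy is at most $CR^2$;
- the number of particles in $B_R$ is $m=(\nu+o(1))|B_R|$;
- the state $\Theta$ outside $B_R$ has $\langle|F_R|^2\rangle\le C/R$.

By (3), replacing the contents of $B_R$ with any other $m$-particle state costs at most $CR^3$.

Let $\psi$ be a fixed normalized state of $j$ particles with finite support. We put $\psi$ at the center and the other $m-j$ particles in the frame $B_R\setminus B_{aR}$, where $a^2=\nu_0/4$. In the frame we fill the sites with the largest first coordinate. These particles produce a bounded field
$$
F=U\sum_y y/|y|^3
$$
at the origin. A finite fraction of the frame is filled and a finite fraction is empty, so $F_1\ge c$. The inverted arrangement produces $-F$. We may assume that $F$ converges.

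Call the full state $\Xi=\psi\otimes\Theta'$. Construct $\Xi'$ in the same way from another $j$-particle state $\psi'$, with the same $\Theta'$. Both states have weight at most $CR^3/E_*\to0$ outside the range of $Q_{E_*}$. Since $\gamma\to0$,
$$
\langle\Xi'|e^{iHs}\tau e^{-iHs}|\Xi\rangle-\langle\Xi'|\tau|\Xi\rangle\to0\qquad(0\le s\le1). \tag{19}
$$

During this time the central particles move in a static uniform field. To see this, put $\rho=R^{1/4}$ and delete all hopping terms that touch the empty region $B_{aR/2}\setminus B_\rho$. In the sector of interest, the resulting Hamiltonian is
$$
h_\rho+H_{\rm out}+\hat F\cdot D+O(\rho^2/R),\qquad D=\sum_{z\in B_\rho}z\,n_z. \tag{20}
$$
Here $h_\rho$ contains the hopping, disorder and mutual repulsion of the $j$ central particles, and $\hat F=F_{aR/2}(0)$. The operator $H_{\rm out}$ acts on the outer particles and includes their interaction with a charge $j$ at the origin. The error follows from (3). The background inside $B_{aR/2}$ is symmetric, so its potential also varies only by $O(\rho^2/R)$ across $B_\rho$.

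Initially $\|(\hat F-F)\Theta'\|\le CR^{-1/2}$. Moreover,
$$
\|[H_{\rm out},\hat F]\|\le C\sum_{|y|>aR/2}|y|^{-3}\le C/R .
$$
Hence, for $s\le1$, the vector
$$
e^{-is(h_\rho+F\cdot D)}\psi\otimes e^{-isH_{\rm out}}\Theta' \tag{21}
$$
solves the Schrödinger equation for (20) up to an error $O(\rho R^{-1/2})$, which tends to zero.

The deleted hopping terms act on (21) only if a particle is adjacent to the empty region. Let $\phi_y=e^{-\mathrm{dist}(y)}$, with the distance measured to that region. Only nearest neighbor hopping changes the occupations, so
$$
\partial_s\sum_y\phi_y\langle n_y\rangle\le C\sum_y\phi_y\langle n_y\rangle .
$$
The initial value of this sum is $O(e^{-\rho})$. The deleted terms acting on (21) therefore have norm $O(Re^{-\rho/2})$. By Duhamel's formula, (21) differs from $e^{-iHs}\Xi$ by $o(1)$.

The first factor of (21) converges to $e^{-is(h+F\cdot D)}\psi$, where $h$ is the bounded $j$-particle Hamiltonian on $\mathbb Z^2$. Indeed, the generators converge on finitely supported vectors, which form a core. In (19) we replace $\tau$ by $\tau_r$, take the limit, and then let $r\to\infty$. It follows that the matrix elements of $\tau_\infty$ between $\psi'$ and $\psi$ are constant under the evolution with $h+F\cdot D$. The inverted arrangement gives the same conclusion for $h-F\cdot D$. Differentiation at $s=0$ yields
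$$
[h,\tau_\infty]=0,\qquad\langle\psi'|[F\cdot D,\tau_\infty]|\psi\rangle=0. \tag{22}
$$

The second identity says that $\tau_\infty$ connects only configurations with equal $F\cdot D$. Thus it commutes with $e^{i\varphi F\cdot D}$ for every real $\varphi$. Averaging $e^{i\varphi F\cdot D}he^{-i\varphi F\cdot D}$ over $\varphi$ removes the hopping along each axis on which $F$ has a nonzero component, and leaves all other terms unchanged. Subtracting this average from $h$, we see that $\tau_\infty$ commutes with the removed hopping $T'$ alone.

The operator $T'$ contains no disorder and no interaction, and it includes the horizontal bonds because $F_1\ne0$. By the Riemann-Lebesgue lemma, $e^{-isT'}$ carries all $j$ particles out of any finite square as $s\to\infty$. On states with $B_r$ empty, $\tau_r$ acts as its vacuum expectation value. Letting first $s$ and then $r$ tend to infinity, we obtain
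$$
\langle\psi'|\tau_\infty|\psi\rangle=\langle0|\tau_\infty|0\rangle\,\langle\psi'|\psi\rangle .
$$
This holds for every $j$, so $\tau_\infty$ is a constant. The contradiction proves Theorem 2.

It is useful to compare these results with the numerical picture of [3]. Any fixed total energy lies below $\varepsilon\Omega$ in a large sample, so Theorem 1 applies on both sides of $E_c$. For the model (1), the law $\xi_S\propto N$ seen below $E_c$ cannot persist at large $N$, even in the ground state. Theorem 2 establishes a loss of local conservation laws at an energy independent of $N$, including at disorder strengths where no transition was resolved. The l-bit definitions of [8] allow a random prefactor in the profile, with a tail probability that vanishes uniformly in $L$. Most sites then share a common profile, so the number conserving 2D analogues of these definitions are all excluded.

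Several questions remain open. We have not proved either Poisson or Wigner-Dyson statistics, and a change between them at finite total energy is not ruled out. Our constants come from compactness arguments and give no numerical estimate for small samples. The energy $E_*$ depends on the profile, so it should not be identified with $E_c$. Finally, Theorem 2 concerns locality in operator norm and uses specially prepared states. It does not establish a nonzero conductivity or the thermal transport predicted in [9].

In conclusion, an arbitrarily weak Coulomb repulsion spreads every low energy eigenstate of the 2D lattice gas over exponentially many determinants, whatever the disorder and the choice of orbitals. It also removes the local integrals of motion of the Anderson insulator at a total energy that does not grow with the particle number. Both effects therefore occur at zero temperature in the limit of large size.

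---

[1] S. V. Kravchenko, G. V. Kravchenko, J. E. Furneaux, V. M. Pudalov and M. D'Iorio, Phys. Rev. B **50**, 8039 (1994).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] P. H. Song and D. L. Shepelyansky, cond-mat/9904229; D. L. Shepelyansky and P. H. Song, cond-mat/9907444.

[4] R. Berkovits and B. I. Shklovskii, J. Phys.: Condens. Matter **11**, 779 (1999).

[5] B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[6] I. V. Gornyi, A. D. Mirlin and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005); D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. (N.Y.) **321**, 1126 (2006).

[7] M. Serbyn, Z. Papić and D. A. Abanin, Phys. Rev. Lett. **111**, 127201 (2013); D. A. Huse, R. Nandkishore and V. Oganesyan, Phys. Rev. B **90**, 174202 (2014).

[8] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016); D. S. Borgnia *et al.*, arXiv:2612.43760.

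[9] A. L. Burin, cond-mat/0611387 and arXiv:1409.7990; N. Y. Yao *et al.*, arXiv:1311.7151; D. B. Gutman *et al.*, arXiv:1512.06705.

[10] N. Shiraishi, Europhys. Lett. **128**, 17002 (2019); W. De Roeck, A. Hannani and R. Mehta, arXiv:2612.44921.

[11] N. Macé, F. Alet and N. Laflorencie, Phys. Rev. Lett. **123**, 180601 (2019).

[12] W. Kohn, Rev. Mod. Phys. **71**, 1253 (1999).

[13] F. Wei, K.-W. Wu, Z. Liu and Z.-W. Liu, arXiv:2610.02172.

[14] N. Benedikter, M. Porta, B. Schlein and R. Seiringer, arXiv:2106.13185.

[15] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[17] P.-O. Löwdin, Phys. Rev. **97**, 1474 (1955). For determinants $\Phi',\Phi$ with nonzero overlap, the ratios $\langle\Phi'|A|\Phi\rangle/\langle\Phi'|\Phi\rangle$ obey Wick's rule. If $\Pi\Phi=0$, both identities in (14) are trivial.
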